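# A short proof of logarithmic stability in magnetic inverse scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellassoued, Haddar and Labidi stated logarithmic $L^\infty$ stability estimates for recovering a magnetic field and an electric potential from near-field data at one frequency. We give a short, self-contained proof with strictly larger exponents. Both coefficients are read off from one asymptotic formula, by taking its odd and even parts. The special solutions used in this formula are constructed from an elementary commutator identity.

## 1. The theorem

Fix $k,M,\sigma,\gamma>0$ and a bounded smooth domain $B\subset\mathbb R^3$. Write $D=-i\nabla$, $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For $j=1,2$ let
$$P_j=(D+A_j)^2+q_j-k^2 .$$
Here $A_j$ is a real vector field and $q_j$ is a complex function. Both are supported in $B$, and
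$$\|A_j\|_{W^{2,\infty}},\quad \|q_j\|_{L^\infty},\quad \int\langle\xi\rangle^\sigma|\widehat{\operatorname{curl}A_j}|\,d\xi,\quad \int\langle\xi\rangle^\gamma|\hat q_j|\,d\xi\ \le\ M. \tag{1}$$

Let $\Phi(x,y)=e^{ik|x-y|}/(4\pi|x-y|)$. For $y\in\partial B$, the scattered field $u_j^s(\cdot,y)$ is the unique outgoing $H^2_{\rm loc}$ solution of $P_j(\Phi(\cdot,y)+u^s_j(\cdot,y))=\delta_y$. The near-field operator $\mathcal N_j$ is the operator on $L^2(\partial B)$ with kernel $u_j^s(x,y)$.

This definition presupposes that the direct problem is uniquely solvable, which we assume throughout. In [2] the condition $\operatorname{Im}q_j\ge0$ is imposed for this purpose, although with these conventions Rellich's lemma calls for $\operatorname{Im}q_j\le0$. Theorem 1 uses neither sign, so it covers both readings.

Put
$$A=A_2-A_1,\qquad q=q_2-q_1,\qquad \varepsilon=\|\mathcal N_1-\mathcal N_2\|,\qquad \log^-\varepsilon=\max(-\log\varepsilon,0).$$

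**Theorem 1.** *There is $C=C(B,k,M,\sigma,\gamma)$ such that*
$$\|\operatorname{curl}A\|_{L^\infty}\le C(1+\log^-\varepsilon)^{-\alpha},\qquad \|q\|_{L^\infty}\le C(1+\log^-\varepsilon)^{-\beta},$$
*where*
$$\alpha=\frac{9\sigma}{5(\sigma+5)},\qquad \beta=\frac{\sigma+1}{\sigma+4}\cdot\frac{\gamma}{\gamma+3}.$$

### Previous results

The main theorem of Bellassoued, Haddar and Labidi [2, Theorem 1.1] bounds the same two norms under the hypotheses (1). Its bounds are $C(\varepsilon^{1/2}+(\log^-\varepsilon)^{-\alpha_0})$ and $C(\varepsilon^{1/2}+(\log^-\varepsilon)^{-\beta_0})$, with
$$\alpha_0=\frac{\sigma}{\sigma+3},\qquad \beta_0=\frac{\sigma}{\sigma+3}\cdot\frac{\gamma}{2\gamma+3}.$$
Since $\alpha>\alpha_0$ and $\beta>\beta_0$ for all $\sigma,\gamma>0$, Theorem 1 contains that result.

I know of no other proof of it. Moreover, in the arXiv version of [2], the final integrations over $\langle\xi\rangle\le R$ use the volume factor $R$ instead of $R^3$. With the correct factor that argument gives only $\sigma/(\sigma+5)$ for the magnetic field. The proof below therefore also closes a gap.

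Without a magnetic potential, logarithmic stability is due to Stefanov [12], Hähner and Hohage [7], and Isaev and Novikov [9]. In the magnetic case, uniqueness goes back to Sun [13], Nakamura, Sun and Uhlmann [11], and Eskin and Ralston [6]. Tzou [15] and Caro and Pohjola [3] proved logarithmic stability from full boundary data, in weaker norms. For partial data, with iterated logarithms, see [16] and its references.

### What is new

The proofs in [2, 3, 15] make two passes. They first estimate the magnetic field. They then use a Hodge-type estimate to make $A$ small, and run the argument again for $q$. In [2] this takes two integral inequalities, two asymptotic expansions, $W^{3,p}$ boundary regularity, an $L^p$ div–curl estimate and two scales for the large parameter. That proof also uses a reciprocity theorem, and it quotes the existence of complex geometrical optics (CGO) solutions and three lemmas on their phases.

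We also use CGO solutions, but we make only one pass.

1. We fix the gauge at the start and keep the size $X$ of the divergence-free part of $A$ in the error term. Poincaré's inequality replaces the $L^p$ and div–curl theory.
2. One expansion contains both $\hat A$ and $\hat q$. Reversing the complex direction separates them and also cancels the leading phase error in $\hat q$.
3. Plancherel's theorem then absorbs the error proportional to $X$. This produces the exponents.

The CGO solutions and the facts about their phases are proved here. Apart from basic analysis, we use only interior $H^2$ regularity and the textbook theory of the direct problem [4, 10].

**Notation.** Dot products are complex bilinear. Constants in $\lesssim$ and $O(\cdot)$ depend only on $B,k,M,\sigma,\gamma$. Choose $\rho$ with $\overline B\subset\{|x|<\rho\}$, and let
$$\Omega=\{|x|<2\rho\},\qquad\Omega'=\{|x|<3\rho\}.$$
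The transpose of $P_2$ is $P_2^t=(D-A_2)^2+q_2-k^2$.

## 2. The data control a flux

**Lemma 2.** *Let $u_1,u_2\in H^2(\Omega)$ satisfy $P_1u_1=0$ and $P_2^tu_2=0$, and set*
$$J=u_2(D+A_1)u_1-u_1(D-A_2)u_2 .$$
*For every real $p\in C^1_c(\Omega)$,*
$$\Big|\int_\Omega e^{-ip}\big((A-\nabla p)\cdot J+q\,u_1u_2\big)\,dx\Big|\lesssim\varepsilon\,\|u_1\|_{H^2(\Omega)}\|u_2\|_{H^2(\Omega)}. \tag{2}$$

*Proof.* Put $U_1=(D+A_1)u_1$ and $U_2=(D-A_2)u_2$. The product rule and the equations give
$$(D-A)\cdot(u_2U_1)=U_1\cdot U_2+(k^2-q_1)u_1u_2,$$
$$(D-A)\cdot(u_1U_2)=U_1\cdot U_2+(k^2-q_2)u_1u_2 .$$
Hence $D\cdot J=A\cdot J+qu_1u_2$, and the integrand in (2) is $D\cdot(e^{-ip}J)$. Its integral $I$ is therefore independent of $p$. For $p=0$ the integrand is supported in $B$, so
$$I=\int_{\partial B}(u_1\partial_\nu u_2-u_2\partial_\nu u_1)\,dS .$$

We bound this flux by the exterior extension device of [7]. We may assume that $\mathbb R^3\setminus\overline B$ is connected, since filling in cavities only discards part of the data. Let $\Lambda:H^{3/2}(\partial B)\to H^{1/2}(\partial B)$ be the Dirichlet-to-Neumann map for outgoing Helmholtz solutions outside $B$. It is bounded, and it is symmetric for the bilinear pairing by Green's formula and the radiation condition [4, 10]. With $f_j=\partial_\nu u_j-\Lambda u_j$ we obtain
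$$I=\int_{\partial B}(u_1f_2-u_2f_1)\,dS,\qquad \|f_j\|_{L^2(\partial B)}\lesssim\|u_j\|_{H^2(\Omega)} .$$

Extend $u_1|_B$ by the outgoing solution with the same trace. The extension solves $P_1u=f_1\,dS$, so it is the total field of the surface source $f_1$. Let $\tilde u$ be the total field of the same source for $P_2$. On $\partial B$ we have
$$u_1-\tilde u=(\mathcal N_1-\mathcal N_2)f_1,\qquad \partial_\nu\tilde u-\Lambda\tilde u=f_1,$$
where the normal derivative is taken from inside. Since $P_2\tilde u=0=P_2^tu_2$ in $B$, Green's formula gives $\int_{\partial B}(\tilde uf_2-u_2f_1)\,dS=0$. Subtracting,
$$I=\int_{\partial B}f_2\,(\mathcal N_1-\mathcal N_2)f_1\,dS,$$
and (2) follows. ∎

## 3. Special solutions

Let $\Sigma$ be the set of vectors $\omega=\omega'+i\omega''$ with $\omega',\omega''\in\mathbb R^3$ orthonormal. For a Lipschitz vector field $W$ supported in $\Omega$, define
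$$T_\omega W(x)=\frac1{2\pi}\int_{\mathbb R^2}\frac{\omega\cdot W(x-y_1\omega'-y_2\omega'')}{y_1+iy_2}\,dy,$$
and put $T_{s\omega}=T_\omega$ for $s>0$. The operator $T_\omega$ commutes with derivatives. Its kernel $1/(2\pi(y_1+iy_2))$ is odd and is a fundamental solution of $\partial_1+i\partial_2$. Therefore
$$\omega\cdot\nabla T_\omega W=\omega\cdot W,\qquad T_{-\omega}=T_\omega,\qquad T_\omega\nabla p=p \tag{3}$$
for $p\in W^{2,\infty}$ supported in $\Omega$.

For $x\in\Omega'$ only the disc $|y|\le5\rho$ contributes, and the kernel is integrable there. Minkowski's inequality gives, for $t=2,\infty$ and $\omega,\tilde\omega\in\Sigma$,
$$\|T_\omega W\|_{L^t(\Omega')}\lesssim\|W\|_{L^t},\qquad \|T_\omega W-T_{\tilde\omega}W\|_{L^\infty(\Omega')}\lesssim|\omega-\tilde\omega|\,\|W\|_{W^{1,\infty}}. \tag{4}$$

The next identity goes back to Eskin and Ralston [6].

**Lemma 3.** *If $\xi\in\mathbb R^3$ and $\omega\cdot\xi=0$, then $\int e^{-ix\cdot\xi}(\omega\cdot W)\,e^{iT_\omega W}dx=\omega\cdot\widehat W(\xi)$.*

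*Proof.* Let $\phi=T_\omega W$. By (3),
$$(\omega\cdot W)(e^{i\phi}-1)=\omega\cdot D\,(e^{i\phi}-1-i\phi).$$
On each plane parallel to $\omega'$ and $\omega''$, the function $\phi$ decays like $|x|^{-1}$, so $e^{i\phi}-1-i\phi$ decays like $|x|^{-2}$. By the divergence theorem, the left side has integral zero over that plane. The factor $e^{-ix\cdot\xi}$ is constant on each such plane, so Fubini's theorem gives the claim. ∎

We now construct CGO solutions of the type used in [13, 14]. As in [5], a convex weight absorbs the first-order term. For a Gaussian weight the required estimate is a special case of Trèves' identity [8, Lemma 17.2.2], which we verify directly.

**Lemma 4.** *Let $P=(D+W)^2+V$ be $P_1$ or $P_2^t$. There is a constant $s_0\ge1$ such that, for $s\ge s_0$ and $\zeta\in s\Sigma$, the equation $Pu=0$ has a solution in $\Omega$ with*
$$u=e^{i\zeta\cdot x}(e^{-iT_\zeta W}+r),\qquad s\|r\|_{L^2(\Omega)}+\|\nabla r\|_{L^2(\Omega)}\lesssim1,\qquad\|u\|_{H^2(\Omega)}\lesssim e^{3\rho s}.$$

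*Proof.* Since $\zeta\cdot\zeta=0$,
$$P_\zeta:=e^{-i\zeta\cdot x}Pe^{i\zeta\cdot x}=P+2\zeta\cdot(D+W).$$
Let $b=e^{-iT_\zeta W}$. By (3) and (4), $\zeta\cdot(D+W)b=0$ and $\|b\|_{W^{2,\infty}(\Omega')}\lesssim1$. So we must solve $P_\zeta r=-Pb$, whose right side is $O(1)$ on $\Omega'$.

*An a priori estimate.* Let $\varphi\in C_c^\infty(\Omega')$. Take norms and formal adjoints in $L^2(e^{K|x|^2}dx)$, with $K>0$ to be chosen. Put $Z=D-\zeta$ and $Q=Z\cdot Z$. Then
$$Z_j^*=D_j-\bar\zeta_j-2iKx_j,\qquad[Z_j^*,Z_l]=2K\delta_{jl}.$$
It follows that $[Q^*,Q]=4K\sum_j(Z_j^*Z_j+Z_jZ_j^*)$, and so
$$\|Q\varphi\|^2=\|Q^*\varphi\|^2+4K\big(\|Z\varphi\|^2+\|Z^*\varphi\|^2\big).$$
If $s\ge6K\rho$, the vector $Z-Z^*=2i(Kx-\operatorname{Im}\zeta)$ has length at least $s$ on $\Omega'$. Hence
$$s\|\varphi\|\le\|Z\varphi\|+\|Z^*\varphi\|\le K^{-1/2}\|Q\varphi\| .$$
Since $P_\zeta^t=(Z-W)^2+V$, we have the pointwise bound $|(P^t_\zeta-Q)\varphi|\le C_0(|Z\varphi|+|\varphi|)$, with $C_0=C_0(M,k)$. Fix $K=16C_0^2$ and $s_0=\max(1,6K\rho)$. Then $\|(P_\zeta^t-Q)\varphi\|\le\frac12\|Q\varphi\|$. The weight is now fixed, so
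$$s\|\varphi\|_{L^2(\Omega')}\lesssim\|P_\zeta^t\varphi\|_{L^2(\Omega')}.$$

*Solving for $r$.* By this estimate, the functional $P_\zeta^t\varphi\mapsto-\int(Pb)\varphi\,dx$ is well defined on a subspace of $L^2(\Omega')$ and has norm $O(1/s)$. The Hahn–Banach theorem gives a distributional solution of $P_\zeta r=-Pb$ with $\|r\|_{L^2(\Omega')}\lesssim1/s$. Interior regularity for $Pu=0$ gives $r\in H^2_{\rm loc}(\Omega')$ and $\|u\|_{H^2(\Omega)}\lesssim\|u\|_{L^2(\Omega')}\lesssim e^{3\rho s}$.

Finally, the equation shows that $|\Delta r|\lesssim s|\nabla r|+s|r|+1$. Take a cutoff $\chi\in C_c^\infty(\Omega')$ equal to $1$ on $\Omega$. Integrating $\chi^2\bar r\,\Delta r$ by parts gives $\|\chi\nabla r\|_{L^2}^2\lesssim\|\chi\nabla r\|_{L^2}+1$. Thus $\|\nabla r\|_{L^2(\Omega)}\lesssim1$. ∎

## 4. One formula for both coefficients

Define
$$p_0=-\frac1{4\pi|x|}*\operatorname{div}A,\qquad A^\perp=A-\nabla p_0,\qquad X=\|A^\perp\|_{L^2(\Omega)} .$$
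Then $\widehat{A^\perp}(\xi)$ is the component of $\hat A(\xi)$ orthogonal to $\xi$. In particular, $|\widehat{\operatorname{curl}A}|=|\xi|\,|\widehat{A^\perp}|$. Also $\|p_0\|_{W^{2,\infty}(\Omega)}\lesssim1$, because $\operatorname{div}A$ is Lipschitz and $\nabla|x|^{-1}$ is locally integrable.

Let $c$ be the mean of $p_0$ on the shell $\rho<|x|<2\rho$. Fix a real $\chi\in C_c^\infty(\Omega)$ equal to $1$ for $|x|\le\rho$, and set
$$p=\chi\,(p_0-c),\qquad G=A-\nabla p=\chi A^\perp-(p_0-c)\nabla\chi .$$
On the shell $\nabla p_0=-A^\perp$. Using Poincaré's inequality there, we get
$$\|G\|_{L^2}\lesssim X,\qquad\|G\|_{W^{1,\infty}}\lesssim1. \tag{5}$$

**Proposition 5.** *Let $s\ge s_0$ and $\varepsilon\le e^{-(6\rho+1)s}$. For $0<|\xi|\le\sqrt s$,*
$$|\widehat{A^\perp}(\xi)|\lesssim\frac{\langle\xi\rangle}{s}\Big(X+\frac1s\Big),\qquad|\hat q(\xi)|\lesssim\langle\xi\rangle X+\frac1s. \tag{6}$$

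*Proof.* Take $\omega\in\Sigma$ with $\omega\cdot\xi=0$, and put
$$\zeta=\sqrt{s^2-|\xi|^2/4}\;\omega'+is\omega''-\xi/2,\qquad\eta=\zeta+\xi .$$
Both vectors lie in $s\Sigma$, within distance $|\xi|$ of $s\omega$. Lemma 4, applied to $(P_1,\zeta)$ and $(P_2^t,-\eta)$, gives solutions
$$u_1=e^{i\zeta\cdot x}m_1,\qquad u_2=e^{-i\eta\cdot x}m_2,\qquad m_j=b_j+r_j,$$
with $b_1=e^{-iT_\zeta A_1}$ and $b_2=e^{iT_\eta A_2}$. For these solutions the right side of (2) is $O(e^{-s})$, and hence $O(1/s)$.

*The remainders.* We have
$$e^{ix\cdot\xi}J=(\zeta+\eta+A_1+A_2)m_1m_2+m_2Dm_1-m_1Dm_2 .$$
Expand this expression. Apart from $(\zeta+\eta)b_1b_2$, the terms containing at most one remainder are $O(1)$ in $L^2(\Omega)$. The terms containing both remainders are $O(1/s)$ in $L^1(\Omega)$. By (5), their integrals against $G$ are $O(X)$ and $O(1/s)$ respectively. Also $\|m_1m_2-b_1b_2\|_{L^1(\Omega)}\lesssim1/s$. So (2) becomes
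$$\int_\Omega e^{-ix\cdot\xi}\big((\zeta+\eta)\cdot G+q\big)\,e^{-ip}b_1b_2\,dx=O(X+1/s). \tag{7}$$

*The main terms.* Since $T_\zeta\nabla p=p$,
$$e^{-ip}b_1b_2=e^{i(T_\zeta G+\psi)},\qquad\text{where }\ \psi=T_\eta A_2-T_\zeta A_2 .$$
By (4) and (5), these phases are bounded on $\Omega$, and both $\psi$ and $T_\zeta G-T_\omega G$ are $O(|\xi|/s)$. In particular $\psi^2=O(1/s)$. Thus, pointwise on $\Omega$,
$$(\zeta+\eta)\,e^{-ip}b_1b_2=2s\,\omega\,e^{iT_\omega G}+O(|\xi|),$$
$$e^{-ip}b_1b_2=1+i\psi+O(|T_\zeta G|+1/s).$$
Use the first expansion in the $G$ term of (7) and the second in the $q$ term. Both $G$ and $T_\zeta G$ are $O(X)$ in $L^1(\Omega)$, and $\omega\cdot\hat G(\xi)=\omega\cdot\hat A(\xi)$. Lemma 3 therefore gives
$$\boxed{\ \hat q(\xi)+\Big[\,2s\,\omega\cdot\hat A(\xi)+i\,\widehat{q\psi}(\xi)\Big]=O\big(\langle\xi\rangle X+1/s\big).\ } \tag{8}$$

*The symmetry.* Replace $\omega$ by $-\omega$. Then $(\zeta,\eta)$ becomes $(-\eta,-\zeta)$, so $\psi$ becomes $-\psi$ by (3). The bracket in (8) changes sign, while $\hat q(\xi)$ does not. Hence each of the two is $O(\langle\xi\rangle X+1/s)$.

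This proves the bound for $\hat q$. Since $|\widehat{q\psi}(\xi)|\lesssim|\xi|/s$, it also gives $s|\omega\cdot\hat A(\xi)|\lesssim\langle\xi\rangle(X+1/s)$. Apply this to $\omega$ and $\bar\omega$, and use $|\omega\cdot\hat A|^2+|\bar\omega\cdot\hat A|^2=2|\widehat{A^\perp}|^2$. ∎

## 5. Proof of Theorem 1

Take $s=(\log^-\varepsilon)/(6\rho+1)$. If $\varepsilon=0$, take $s$ arbitrary and let $s\to\infty$ at the end. We may assume that $s$ exceeds a large constant, since otherwise (1) already gives the theorem. It remains to split frequencies at a radius $R\in[1,\sqrt s]$, as in Alessandrini [1]. The absorption in the first step is in the spirit of [9].

**Absorbing $X$.** Use Plancherel's theorem, with (6) for $|\xi|\le R$ and $\|A\|_{H^2}\lesssim1$ for $|\xi|>R$. For some constant $C_1\ge1$,
$$X\le C_1\frac{R^{5/2}}s\Big(X+\frac1s\Big)+C_1R^{-2}.$$
The choice $R=(s/(2C_1))^{2/5}$ gives $X\lesssim s^{-4/5}$. By (6) again,
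$$|\widehat{A^\perp}(\xi)|\lesssim\langle\xi\rangle\,s^{-9/5}\qquad(0<|\xi|\le\sqrt s). \tag{9}$$

**The magnetic field.** Choose $R$ with $R^{\sigma+5}=s^{9/5}$, so that $R\le s^{9/25}\le\sqrt s$. Use (9) for $|\xi|\le R$ and (1) for $|\xi|>R$. For $n=0,1$,
$$\int|\xi|^n|\widehat{A^\perp}|\,d\xi\lesssim R^{n+4}s^{-9/5}+R^{n-1-\sigma}=2R^{n-1-\sigma}. \tag{10}$$
The case $n=1$ gives $\|\operatorname{curl}A\|_{L^\infty}\lesssim R^{-\sigma}=s^{-\alpha}$.

**The electric potential.** Put $\theta=(\sigma+1)/(\sigma+4)<1$. Since $27(\sigma+4)\ge20(\sigma+5)$, the case $n=0$ of (10) gives
$$X\lesssim\|A^\perp\|_{L^\infty}\lesssim s^{-\frac{9(\sigma+1)}{5(\sigma+5)}}\le s^{-4\theta/3}.$$
By (6), $|\hat q(\xi)|\lesssim s^{-\theta}$ for $|\xi|\le s^{\theta/3}$. Now take $R=s^{\theta/(\gamma+3)}\le s^{\theta/3}$. Using (1) for $|\xi|>R$,
$$\|q\|_{L^\infty}\lesssim R^3s^{-\theta}+R^{-\gamma}=2s^{-\beta}.$$
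This proves Theorem 1. ∎

## 6. Far-field data

The far-field results [2, Theorems 1.2 and 1.3] are consequences of the near-field theorem, by the method of [7, 12]. We include the deduction for completeness.

Suppose the coefficients are supported in $\{|x|<a\}$. Let $u_j^\infty(\hat x,d)$ be the far-field pattern for the incident wave $e^{ikx\cdot d}$. Let $Y_\lambda$, $\lambda=(\ell,m)$, be the orthonormal spherical harmonics, and write
$$u_1^\infty-u_2^\infty=\sum\mu_{\lambda\lambda'}Y_\lambda(\hat x)Y_{\lambda'}(d).$$
With $w_\ell=((2\ell+1)/(eka))^\ell$, the two norms used in [2] are
$$\varepsilon_{\mathcal F}=\Big(\sum w_\ell^2w_{\ell'}^2|\mu_{\lambda\lambda'}|^2\Big)^{1/2},\qquad\varepsilon_2=\Big(\sum|\mu_{\lambda\lambda'}|^2\Big)^{1/2}.$$

**Corollary 6.** *(i) Theorem 1 holds with $\varepsilon_{\mathcal F}$ in place of $\varepsilon$.*

*(ii) If $\operatorname{Im}q_j\le0$ (see Section 1 on this sign), it holds with $\varepsilon_2$ in place of $\varepsilon$ and with exponents $\tau\alpha,\tau\beta$, for any $0<\tau<1$. In particular it holds with the exponents $\alpha_0,\beta_0$.*

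*The constants now depend on $a$ instead of $B$, and in (ii) also on $\tau$.*

*Proof.* For $t\ge a$, let $E_t$ be $\mathcal N_1-\mathcal N_2$ on the sphere $|x|=t$. Let $h_\ell$ be the outgoing spherical Hankel function. We use three standard facts [4, Chapter 2].

- By the addition theorem and the Funk–Hecke formula, the single layer on $|x|=t$ with density $\overline{Y_\lambda}$ equals $\frac{i^{1-\ell}kt^2}{4\pi}h_\ell(kt)\int_{\mathbb S^2} e^{ikx\cdot d}\,\overline{Y_\lambda(d)}\,dS(d)$ inside the sphere.
- The outgoing wave with far field $Y_\lambda$ is $i^{\ell+1}k\,h_\ell(k|x|)Y_\lambda(\hat x)$.
- For fixed $t$, $|h_\ell(kt)|$ is comparable to $(a/t)^\ell w_\ell$, uniformly in $\ell$.

By the first two facts, the matrix of $E_t$ from the basis $\overline{Y_{\lambda'}}/t$ to the basis $Y_\lambda/t$ has entries
$$-\frac{k^2t^2}{4\pi}\,i^{\ell-\ell'}h_\ell(kt)\,h_{\ell'}(kt)\,\mu_{\lambda\lambda'} .$$
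The third fact gives $\|E_a\|\le C\varepsilon_{\mathcal F}$, which proves (i). Separating the block $\ell,\ell'\le n$ from the rest also gives
$$\|E_{2a}\|\le(Cn)^{2n}\varepsilon_2+C2^{-n}\|E_a\|\qquad(n\ge1).$$

By (1) and the Arzelà–Ascoli theorem, the pairs of coefficients allowed in (ii) form a precompact set in $C^1\times C^0$. On its closure the Lippmann–Schwinger operator on $H^1(\{|x|<a\})$ is norm-continuous in the coefficients. It is invertible there, by Rellich's lemma, unique continuation and the Fredholm alternative. Its inverse is therefore uniformly bounded, so $\|E_a\|\le C$.

For small $\varepsilon_2>0$, the choice $n=\lceil(\log^-\varepsilon_2)^\tau\rceil$ now gives $\log^-\|E_{2a}\|\ge c\,(\log^-\varepsilon_2)^\tau$. If $\varepsilon_2=0$, then $E_{2a}=0$. Theorem 1 on the ball of radius $2a$ proves (ii) in these cases, and (1) covers the rest. ∎
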